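\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\Large\bfseries\filcenter}{\thesection.}{1ex}{}
\titleformat{\subsection}{\normalfont\normalsize\bfseries}{\thesubsection}{1ex}{}
\titleformat{\subsubsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsubsection.}{1ex}{}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\eop}{\hfill$\square$}

\begin{document}
\title{Cuts of small chromatic number in sparse graphs:\\ the exact threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly, for every sufficiently large $k$, the edge density below which a large graph must have a vertex cut of chromatic number less than $k$. The threshold is given by an explicit formula, which is an upper bound for all $k$. It shows that the natural guess of $kn-\binom{k+1}{2}$ edges is already wrong for $k=5$. The proof of the lower bound combines a hereditary sparsity count for pinned graphs with a colouring argument near large cliques.
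\end{abstract}

\section{Introduction}

A \emph{cut} of a finite simple graph $G$ is a set $S$ of vertices such that $G-S$ is disconnected. We call $G$ \emph{$k$-inseparable} if every cut induces a subgraph of chromatic number at least $k$. The $1$-inseparable graphs are the connected ones, and the $2$-inseparable graphs are those without a stable cut. On $n$ vertices they need $n-1$ and $2n-3$ edges, respectively \cite{CY02}. This paper is about the number of edges needed for general $k$.

\subsection{The threshold and the counting function}
Following Aubian, Bonamy, Bourneuf, Fontaine and Picasarri-Arrieta \cite{ABBFP}, let $\ell_k$ be the supremum of the numbers $\ell$ such that, for large $n$, every graph with $n$ vertices and fewer than $\ell n$ edges has a cut of chromatic number less than $k$.

The first two cases suggest that a $k$-inseparable graph on $n\ge k$ vertices has
\begin{equation}\label{eq:guess}
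|E(G)|\ge kn-\binom{k+1}{2},
\end{equation}
which is Maxwell's count for rigid frameworks in dimension $k$. In \cite{ABBFP}, this is disproved for very large $k$ by showing that $k/2\le \ell_k\le(1+o(1))k/2$. That paper leaves $\ell_k$ undetermined, and it asks for the smallest $k$ at which \eqref{eq:guess} fails.

Our results are stated in terms of the numbers
\begin{equation}\label{eq:beta}
\beta_k=\min_{j\ge1}F_k(j),\qquad
F_k(j)=\frac{k+j-2}{2}+\frac{(k-1)\lceil k/j\rceil+k}{k+j-1},
\end{equation}
where $j$ ranges over the positive integers. The first values are these.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline $k$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$ & $8$\\
\hline $\beta_k$ & $1$ & $2$ & $3$ & $4$ & $34/7$ & $11/2$ & $32/5$ & $7$\\
\hline
\end{tabular}
\end{center}

\subsection{Main theorem}
The main result identifies the threshold for all but finitely many $k$.

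\begin{theorem}\label{theo:main}
There is a $k_0$ such that $\ell_k=\beta_k$ for all $k\ge k_0$. More precisely, for $k\ge k_0$, every $k$-inseparable graph on $n$ vertices has at least $\beta_k(n-k)$ edges.
\end{theorem}

The matching construction works for every $k$.

\begin{theorem}\label{theo:upper}
For every $k\ge1$ and all large $n$, there is a graph with $n$ vertices and $\beta_kn+O_k(1)$ edges in which every cut contains a clique on $k$ vertices. Hence $\ell_k\le\beta_k$, and \eqref{eq:guess} fails for every $k\ge5$.
\end{theorem}

For $k\ge k_0$, then, the least size of a $k$-inseparable graph is known up to an additive term that does not depend on $n$. The answer is the same if we only ask for a cut with no $k$-clique.

\subsection{Small values of $k$}
Our $k_0$ is very large, and we do not determine $\ell_k$ for $3\le k<k_0$. We conjecture that $\ell_k=\beta_k$ for all $k$. By Theorem~\ref{theo:upper}, the smallest $k$ at which \eqref{eq:guess} fails is $3$, $4$ or $5$, and we do not decide which. The following simple result restricts the possible counterexamples.

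\begin{theorem}\label{theo:small}
The bound \eqref{eq:guess} holds for every $k$-inseparable graph of chromatic number at most $k+1$. For $k=3$, it is enough that the fractional chromatic number is at most $4$.
\end{theorem}

\subsection{Roadmap and novelty}
We work with \emph{pinned graphs}, in which the edges of one clique are free of charge. Section~\ref{sec:pinned} sets these up, proves Theorem~\ref{theo:upper}, and reduces Theorem~\ref{theo:main} to a statement with no additive term. That statement is proved in three steps: (i) a minimal counterexample satisfies a hereditary sparsity count, and its vertices of low degree lie in large cliques, which we call cells; (ii) a discharging argument reduces the problem to an inequality for one cell; (iii) a cell that violates the inequality contains a set whose neighbourhood is $(k-1)$-colourable. The first two steps are in Section~\ref{sec:minimal}, and the third is in Section~\ref{sec:colour}. Theorem~\ref{theo:small} is proved in Section~\ref{sec:small}.

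Most of the new work is in step (iii). An edge between two cells costs each of them only one half, so we have to show that sharing edges never saves anything. We also have to reproduce the rounding in \eqref{eq:beta} without loss.

\subsection{History and related work}
The case $k=2$ of \eqref{eq:guess} was conjectured by Caro and proved by Chen and Yu \cite{CY02}. The case $k=3$ is a conjecture of Bogdanov et al.\ \cite{BNSVRV}, who showed that $\ell_3\ge80/31$. It is implied by the conjecture that a graph with fewer than $3n-6$ edges has a cut inducing a forest. The latter was posed by Chernyshev, Rauch and Rautenbach \cite{CRR} and, according to \cite{NVV}, earlier by Kaneko.

The closest work to ours is \cite{ABBFP}. Its upper bound uses a chain of cliques joined by bipartite graphs with no large holes, a construction that also appears in \cite{BRRS}. With the parameters given there, it yields $\ell_k\le k/2+O(\sqrt{k\log k})$. Our construction attaches all the cliques to a single pinned one instead. A comparable use of a common hub, for edge cuts of bounded degree, is made by Neopryatnaya, Verdenko and Voronov \cite{NVV}.

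The observation that vertices of a minimal counterexample can be identified is in a footnote of \cite{ABBFP}, and it is in the spirit of the potential method of Kostochka and Yancey \cite{KY14}. The count in the first part of Theorem~\ref{theo:small} is the usual one for uniquely colourable graphs (see, e.g., \cite{X90}).

\section{Pinned graphs}\label{sec:pinned}

\subsection{Preliminaries}
\subsubsection{Notation}
For a set $B$ of vertices, $N(B)$ is the set of vertices outside $B$ that have a neighbour in $B$. We write $\chi(X)$ for the chromatic number of the subgraph induced by $X$, and $e(X)$ for its number of edges. The number of edges between disjoint sets $X$ and $Y$ is $e(X,Y)$, and the number of edges with at least one end in $X$ is $i(X)$. If $f$ is one of the weight functions on vertices defined below, then $f(X)=\sum_{v\in X}f(v)$.

\subsubsection{The numbers $\beta_k$}
We need two facts about the minimum in \eqref{eq:beta}.

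\begin{lemma}\label{lem:size}
We have $\beta_k\le k/2+\sqrt{2k}+3/2$ for all $k$, and $\beta_k<k$ for $k\ge5$.
\end{lemma}
\begin{proof}
The second fraction in $F_k(j)$ is at most $\lceil k/j\rceil+1$, and the first bound follows on taking $j=\lceil\sqrt{2k}\,\rceil$. For the second bound take $j=3$. We have $F_5(3)=34/7$ and $F_6(3)=11/2$. For $k\ge7$, the inequality $\lceil k/3\rceil\le(k+2)/3$ gives $F_k(3)<(k+1)/2+(k+2)/3\le k$.
\end{proof}

The next lemma will be applied to cliques that have $h$ pinned vertices.

\begin{lemma}\label{lem:apex}
Let $0\le h<k$ and $j\ge1$ be integers, and set
\[
k'=k-h,\qquad m=k'+j-1,\qquad a=\lceil k'/j\rceil,\qquad \sigma=ja-k'.
\]
If $m\le2(k'-1)$, then
\[
\beta_k\le\frac{m-1}{2}+h+a-\frac{\sigma}{m}.
\]
\end{lemma}
\begin{proof}
Let $T=ma-\sigma=(k'-1)a+k'$. Since $a(j+h)\ge k$, we have $\lceil k/(j+h)\rceil\le a$, and so
\[
F_k(j+h)\le\frac{m-1}{2}+h+\frac{T+h(a+1)}{m+2h}.
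\]
The last fraction is at most $T/m$, because $T\ge(k'-1)(a+1)\ge m(a+1)/2$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:upper}}
Fix $j$ with $F_k(j)=\beta_k$, and use the notation of Lemma~\ref{lem:apex} with $h=0$. Thus $m=k+j-1$ and $0\le\sigma<j$. Start with a clique $Q$ on $T=ma-\sigma\ge k$ vertices.

A \emph{block} is a new clique on $m$ vertices, attached to $Q$ as follows. Exactly $\sigma$ of its vertices have $a-1$ neighbours in $Q$, the others have $a$, and these $m$ sets of neighbours are disjoint. Any $j$ vertices of a block then have at least $ja-\sigma=k$ neighbours in $Q$ altogether. Each block adds $m$ vertices and $\binom m2+T=\beta_km$ edges. We add as many blocks as will fit, and then reach $n$ vertices by adding fewer than $m$ single vertices, each joined to $k$ vertices of $Q$.

Let $S$ be a cut. Since $Q$ is a clique, some component $B$ of $G-S$ is disjoint from $Q$, and $N(B)\subseteq S$. If $B$ is one of the single vertices, then $N(B)$ is a $k$-clique. Otherwise $B$ lies in a block. If $|B|<j$, then the rest of the block is a clique of size at least $k$ in $N(B)$. If $|B|\ge j$, then $N(B)$ contains $k$ vertices of $Q$. The last assertion of the theorem follows from Lemma~\ref{lem:size}. \eop

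\medskip
For example, when $k=5$ we have $j=3$, $m=7$ and $T=13$. With $29$ blocks the graph has $216$ vertices and $1064$ edges, while \eqref{eq:guess} asks for $1065$.

\subsection{Reduction to pinned graphs}
\subsubsection{Definitions}
A \emph{pinned graph} $(G,Q)$ is a graph $G$ together with a clique $Q$. Its set of \emph{free} vertices is $D=V(G)\setminus Q$. We say that $(G,Q)$ is \emph{$k$-bound} if
\[
\chi(N(B))\ge k\qquad\text{for every non-empty } B\subseteq D.
\]
Adding edges to $G$ preserves this property. The key proposition, whose proof occupies Sections \ref{sec:minimal} and \ref{sec:colour}, is the following.

\begin{prop}\label{prop:pinned}
If $k$ is sufficiently large, then every $k$-bound pinned graph has $i(D)\ge\beta_k|D|$.
\end{prop}

\subsubsection{Proof of Theorem \ref{theo:main} from Proposition \ref{prop:pinned}}
Let $G$ be $k$-inseparable, with $n>k$ vertices. Choose any set $Q$ of $k$ vertices, and add edges to make it a clique. This changes neither $i(D)$ nor any of the sets $N(B)$ with $B\subseteq D$.

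Let $B\subseteq D$ be non-empty. Either $N(B)$ contains the new $k$-clique $Q$, or it is a cut of $G$ that separates $B$ from $Q\setminus N(B)$. So the pinned graph is $k$-bound, and $|E(G)|\ge i(D)\ge\beta_k(n-k)$. This gives $\ell_k\ge\beta_k$, and Theorem~\ref{theo:upper} gives the reverse inequality. \eop

\section{Minimal counterexamples}\label{sec:minimal}

In this section and the next, $k$ is sufficiently large and all implied constants are absolute. We write $\beta=\beta_k$, so that
\begin{equation}\label{eq:betabound}
\beta\le k/2+2\sqrt k
\end{equation}
by Lemma~\ref{lem:size}. We suppose that Proposition~\ref{prop:pinned} fails, and fix a $k$-bound pinned graph $(G,Q)$ with $i(D)<\beta|D|$ and $|D|$ as small as possible. Taking $B=\{v\}$ in the definition shows that every free vertex $v$ has degree at least $k$.

\subsection{Sparsity and identification}
Minimality is used only in the following two lemmas.

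\begin{lemma}\label{lem:sparse}
Every non-empty $X\subseteq D$ satisfies $e(X)+e(X,Q)<\beta|X|$. In particular, a free vertex has fewer than $\beta$ neighbours in $Q$.
\end{lemma}
\begin{proof}
Make $Q\cup X$ into a clique and pin it. The result is $k$-bound, and its set of free vertices is $D\setminus X$. By minimality, $i(D\setminus X)\ge\beta|D\setminus X|$. Now use $i(D)=i(D\setminus X)+e(X)+e(X,Q)$.
\end{proof}

\begin{lemma}\label{lem:codegree}
Two non-adjacent vertices have fewer than $\beta$ common neighbours.
\end{lemma}
\begin{proof}
Let $x$ and $y$ be distinct and non-adjacent, with $c$ common neighbours. As $Q$ is a clique, we may assume that $x\in D$. Form $G'$ by deleting $x$ and joining $y$ to all the neighbours of $x$. Let $\varphi:G\to G'$ be the homomorphism that sends $x$ to $y$ and fixes the other vertices. The pinned graph $(G',Q)$ has free set $D'=D\setminus\{x\}$.

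If $B'\subseteq D'$ is non-empty, then $B=\varphi^{-1}(B')$ is contained in $D$, and $\varphi$ maps $N(B)$ into $N(B')$. Hence $\chi(N(B'))\ge\chi(N(B))\ge k$, and $(G',Q)$ is $k$-bound.

Every edge of $G'$ that meets $D'$ is the image of an edge that meets $D$. Let $z$ be a common neighbour of $x$ and $y$. If $y$ or $z$ is free, then $xz$ and $yz$ both meet $D$ and have the same image. If not, then $xz$ is mapped into $Q$. So $i(D')\le i(D)-c$, and minimality gives $\beta(|D|-1)\le i(D')<\beta|D|-c$.
\end{proof}

\subsection{Cells}
\subsubsection{Weights}
A free vertex $v$ with $t(v)$ neighbours in $Q$ is given the weight
\[
w(v)=\tfrac12\bigl(\deg(v)+t(v)\bigr).
\]
Then $w(D)=i(D)$, and $w(v)\ge k/2$. We call $v$ \emph{deficient} if $w(v)<\beta$. By \eqref{eq:betabound}, a deficient vertex has
\begin{equation}\label{eq:deficient}
\deg(v)<k+4\sqrt k\qquad\text{and}\qquad t(v)<4\sqrt k .
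\end{equation}

\subsubsection{Definition of a cell}
A \emph{cell} is a maximal clique of $G$ that has at least $k+1$ vertices and contains a deficient vertex.

\begin{lemma}\label{lem:cells}
Every deficient vertex lies in a cell. A vertex outside a cell has fewer than $\beta$ neighbours in it.
\end{lemma}
\begin{proof}
Let $v$ be deficient, and let $W$ be a minimal subset of $N(\{v\})$ with $\chi(W)\ge k$. The subgraph induced by $W$ has minimum degree at least $k-1$. Two non-adjacent vertices of $W$ would have at least
\[
2(k-1)-(|W|-2)>k-4\sqrt k>\beta
\]
common neighbours, contrary to Lemma~\ref{lem:codegree}. So $W\cup\{v\}$ is a clique, of size at least $k+1$.

Now let $y$ be outside a cell $K$. By maximality, $y$ is not adjacent to some $x\in K$. Every neighbour of $y$ in $K$ is a common neighbour of $x$ and $y$, and Lemma~\ref{lem:codegree} applies.
\end{proof}

\subsubsection{The parameters of a cell}
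For a cell $K$, we set $K_D=K\cap D$ and
\[
m=|K_D|,\quad h=|K\cap Q|,\quad j=|K|-k+1,\quad k'=k-h,\quad a=\lceil k'/j\rceil,\quad \sigma=ja-k'.
\]
Then $m=k'+j-1$ and $0\le\sigma<j$. Removing $j$ vertices from $K$ leaves exactly $k-1$. Since $K$ contains a deficient vertex, \eqref{eq:deficient} gives
\begin{equation}\label{eq:params}
h<4\sqrt k,\qquad 2\le j\le5\sqrt k,\qquad m=k+O(\sqrt k).
\end{equation}
In particular, Lemma~\ref{lem:apex} applies to these parameters, and
\begin{equation}\label{eq:slack}
\beta m-\binom m2\le O(k^{3/2}).
\end{equation}

For $v\in K_D$, let $u(v)$ be the number of its neighbours in $Q\setminus K$, and let $g(v)$ be the number of its neighbours in $D\setminus K$. Then
\begin{equation}\label{eq:weight}
w(v)=\frac{m-1}{2}+h+u(v)+\frac{g(v)}2 .
\end{equation}

\subsubsection{Large vertices and lean cells}
A free vertex is \emph{large} if its degree is at least $7k/5$. We write $M=M(K)$ for the set of vertices of $K_D$ that are not large.

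By Lemma~\ref{lem:cells}, two cells share fewer than $\beta$ vertices. A free vertex in both of them has degree at least $2k+1-\beta$, so it is large. Therefore the sets $M(K)$ are pairwise disjoint. They contain all the deficient vertices.

We call a cell \emph{lean} if $|M|\ge k/2$ and $w(M)<\beta|M|$. The next proposition says that a lean cell has as much outside weight as a block of the construction. Its proof is deferred to Section~\ref{sec:colour}.

\begin{prop}\label{prop:cell}
A lean cell satisfies $a\le41\sqrt k$ and
\[
u(M)+\tfrac12\,g(M)\ge a|M|-\sigma .
\]
\end{prop}

\subsection{Proof of Proposition \ref{prop:pinned}}
Let every large vertex $v$ pass $1/10$ of a unit of weight to each of its free neighbours. It keeps at least $\frac25\deg(v)\ge0.56k\ge\beta$. A free vertex that is not large and lies in no cell is not deficient, so it also ends with at least $\beta$. We show that each set $M=M(K)$ ends with total weight at least $\beta|M|$. This gives $i(D)\ge\beta|D|$, the desired contradiction.

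Let $b=m-|M|$ be the number of large vertices in $K$. Every vertex of $M$ receives at least $b/10$. If $|M|<k/2$, then $b\ge k/3$, and each vertex of $M$ ends with at least $k/2+k/30\ge\beta$. If $w(M)\ge\beta|M|$, there is nothing to prove. So we may assume that $K$ is lean. Set
\[
\theta=\frac{m-1}{2}+h+a-\beta .
\]
Lemma~\ref{lem:apex} says that $m\theta\ge\sigma$. Applying \eqref{eq:weight} to a deficient vertex of $K$ shows that $\theta<a$. From \eqref{eq:weight} and Proposition~\ref{prop:cell}, we get
\[
w(M)-\beta|M|\ \ge\ |M|\theta-\sigma\ =\ (m\theta-\sigma)-b\theta\ \ge\ -41\,b\sqrt k .
\]
The set $M$ receives at least $b|M|/10\ge bk/20$, which covers this shortfall. \eop

\section{Colouring near a cell}\label{sec:colour}

We now prove Proposition~\ref{prop:cell}. Fix a lean cell $K$. If $B\subseteq K_D$ has $j$ vertices, then $N(B)$ consists of the $(k-1)$-clique $K\setminus B$, at most $u(B)$ further pinned vertices, and at most $g(B)$ further free vertices. We will find such a set $B$ with $\chi(N(B))\le k-1$ whenever the proposition fails.

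\subsection{Few free neighbours}
The first lemma deals with the pinned neighbours of $B$, along with a small number of free vertices.

\begin{lemma}\label{lem:hall}
Let $B\subseteq K_D$ satisfy $|B|=j$ and $u(B)<k'$, and let $X\subseteq D\setminus K$ satisfy $|X|\le k/10$. Then
\[
\chi\bigl((K\setminus B)\cup(N(B)\cap Q)\cup X\bigr)\le k-1 .
\]
\end{lemma}
\begin{proof}
We use the $k-1$ vertices of $K\setminus B$ as the colours, and colour each of them with itself. Let $R=K_D\setminus B$ and $Q'=(N(B)\cap Q)\setminus K$. Then
\[
|Q'|\le u(B)\le k'-1=|R|=k-O(\sqrt k).
\]
All the remaining vertices will get colours from $R$.

Call a vertex of $K_D$ \emph{loaded} if it has more than $k^{3/4}$ neighbours in $Q$. By Lemma~\ref{lem:sparse} and \eqref{eq:slack}, we have $e(K_D,Q)=O(k^{3/2})$, so only $O(k^{3/4})$ vertices are loaded. By Lemma~\ref{lem:cells}, each vertex of $X$ has at least $k/3$ unloaded non-neighbours in $R$. We can therefore greedily give the vertices of $X$ distinct colours, each of which is an unloaded non-neighbour of its owner.

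Say that a colour in $R$ is \emph{barred} for $q\in Q'$ if $q$ is adjacent to a vertex that already has this colour. We record three facts.
\begin{itemize}
\item[\textbf{(A)}] At most $\beta+k/10$ colours are barred for any one $q$, by Lemma~\ref{lem:cells}.
\item[\textbf{(B)}] All but $k/10+O(k^{3/4})$ colours are barred for at most $k^{3/4}$ vertices of $Q'$. The exceptions are the loaded colours and those used on $X$.
\item[\textbf{(C)}] Every colour is barred for fewer than $\beta+k^{3/4}$ vertices of $Q'$. Its class is one free vertex, or two free vertices of which one is unloaded, and Lemma~\ref{lem:sparse} applies.
\end{itemize}
We check Hall's condition for giving the vertices of $Q'$ distinct unbarred colours from $R$. Let $Y\subseteq Q'$ be non-empty, and count the colours available to at least one member of $Y$. If $|Y|\le k/4$, then \textbf{(A)} gives at least $k/4$ of them. If $k/4<|Y|\le3k/4$, then \textbf{(B)} gives at least $3k/4$. If $|Y|>3k/4$, then by \textbf{(C)} all the colours of $R$ are available, and $|R|\ge|Y|$. So the assignment exists, and it completes a proper colouring.
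\end{proof}

Since $(G,Q)$ is $k$-bound, taking $X=N(B)\cap(D\setminus K)$ shows that
\begin{equation}\label{eq:forbid}
\text{no set $B\subseteq K_D$ has $|B|=j$, $u(B)<k'$ and $g(B)\le k/10$.}
\end{equation}
A first consequence is that the cell cannot be too small.

\begin{lemma}\label{lem:jlarge}
We have $j>\sqrt k/40$ and $a\le41\sqrt k$.
\end{lemma}
\begin{proof}
Note that $(m-1)/2+h\ge(|K|-1)/2\ge k/2$. Since $K$ is lean, \eqref{eq:weight} and \eqref{eq:betabound} show that the average of $u+g$ over $M$ is less than $4\sqrt k$. So some $j$ vertices of $M$ form a set $B$ with $u(B)+g(B)<4j\sqrt k$. If $j\le\sqrt k/40$, this contradicts \eqref{eq:forbid}. The bound on $a$ follows from $a\le k/j+1$.
\end{proof}

\subsection{Many free neighbours}
A set $B$ may have on the order of $k$ free neighbours outside $K$, and these may span a $k$-chromatic graph. We show that this does not happen for a random choice of $B$.

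\subsubsection{An ordering of the outside vertices}
The sparsity count bounds the degeneracy of the rest of the graph relative to $K\cup Q$.

\begin{lemma}\label{lem:order}
The vertices of $D\setminus K$ can be ordered so that every vertex $y$ has at most $k+O(k^{3/4})$ neighbours that lie in $K\cup Q$ or come before $y$.
\end{lemma}
\begin{proof}
It suffices to find, in each non-empty $X\subseteq D\setminus K$, a vertex with at most $k+O(k^{3/4})$ neighbours in $X\cup K\cup Q$. We then put this vertex last and repeat.

If $|X|\le k^{3/4}$, then any vertex of $X$ will do. It has fewer than $\beta$ neighbours in $K$ by Lemma~\ref{lem:cells}, and fewer than $\beta$ in $Q$ by Lemma~\ref{lem:sparse}. Otherwise, apply Lemma~\ref{lem:sparse} to $X\cup K_D$ and use \eqref{eq:slack} to get
\[
e(X)+e(X,K\cup Q)\le\beta|X|+O(k^{3/2}).
\]
The average number of neighbours in $X\cup K\cup Q$ of a vertex of $X$ is then at most $2\beta+O(k^{3/4})$.
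\end{proof}

\subsubsection{A random choice of $B$}
We use McDiarmid's inequality \cite{McD89}: if $\xi$ is a function of $r$ independent random variables, and changing any one of them changes $\xi$ by at most $c$, then
\[
\Pr[\xi\le\mathbb E\xi-s]\le\exp\bigl(-2s^2/(rc^2)\bigr)\qquad\text{for all } s>0 .
\]

\begin{lemma}\label{lem:random}
Fewer than $3j$ vertices $v\in K_D$ have both $u(v)\le a-1$ and $g(v)\le4a$.
\end{lemma}
\begin{proof}
Suppose that $P$ is a set of $3j$ such vertices. Each has at most $5a$ neighbours outside $K$, so at most $15ja\le16k$ edges join $P$ to the outside of $K$. It follows that the set $Y=N(P)\cap(D\setminus K)$ has at most $16k$ vertices. It also follows that at most $k/10$ vertices outside $K$ have more than $160$ neighbours in $P$.

Fix an ordering from Lemma~\ref{lem:order}. For $y\in Y$, let $Z_y$ be the set of neighbours of $y$ that lie in $K\cup Q$ or come before $y$. Call $y$ \emph{crowded} if $|Z_y|\ge k-1$. For a crowded vertex, Lemma~\ref{lem:cells} gives $|Z_y\setminus K|\ge k-1-\beta\ge0.4k$. So at least $0.3k$ vertices of $Z_y\setminus K$ have at most $160$ neighbours in $P$.

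Choose $P^*\subseteq P$ by keeping each vertex independently with probability $1/2$. Let $\xi_y$ be the number of vertices of $Z_y\setminus K$ with no neighbour in $P^*$. If $y$ is crowded, then $\mathbb E\xi_y\ge2\varepsilon k$, where $\varepsilon=0.15\cdot2^{-160}$. One choice changes $\xi_y$ by at most $5a$. By \eqref{eq:params} and Lemma~\ref{lem:jlarge},
\[
\Pr[\xi_y\le\varepsilon k]\le\exp\Bigl(-\frac{2\varepsilon^2k^2}{75ja^2}\Bigr)=e^{-\Omega(\sqrt k)}
\qquad\text{and}\qquad
\Pr[\,|P^*|\le j\,]\le e^{-j/6}=e^{-\Omega(\sqrt k)} .
\]
A union bound yields a set $P^*$ with $|P^*|>j$ and $\xi_y>\varepsilon k$ for every crowded $y\in Y$. Let $B$ consist of any $j$ vertices of $P^*$. Then
\[
u(B)\le j(a-1)=k'+\sigma-j<k'.
\]

By Lemma~\ref{lem:hall} with $X=\emptyset$, we can colour $(K\setminus B)\cup(N(B)\cap Q)$ with $k-1$ colours. The rest of $N(B)$ lies in $Y$, and we colour it greedily in the fixed order. When we reach $y$, its coloured neighbours lie in $Z_y\cap N(B)$. This set has at most $k-2$ elements if $y$ is not crowded, and at most $k+O(k^{3/4})-\varepsilon k\le k-2$ elements if it is. Hence $\chi(N(B))\le k-1$, which is impossible.
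\end{proof}

\subsection{Proof of Proposition \ref{prop:cell}}
The bound on $a$ is part of Lemma~\ref{lem:jlarge}. For $v\in M$, define
\[
\eta(v)=a-u(v)-\tfrac12\,g(v)\in\tfrac12\mathbb Z .
\]
We must show that $\eta(M)\le\sigma$. We suppose that $\eta(M)>\sigma$, and construct a set $B$ that violates \eqref{eq:forbid}.

\subsubsection{Sorting the vertices}
Let
\[
P=\{v\in M: u(v)\le a-1,\ g(v)\le4a\},\qquad P_+=\{v\in M:\eta(v)>0\}.
\]
A vertex of $P_+$ has
\begin{equation}\label{eq:plus}
a-u(v)\ge1\qquad\text{and}\qquad g(v)<2\bigl(a-u(v)\bigr).
\end{equation}
So $P_+\subseteq P$, and $|P|<3j$ by Lemma~\ref{lem:random}. A vertex of $M\setminus P$ has $u(v)\ge a$ or $g(v)>4a$. In both cases,
\begin{equation}\label{eq:minus}
\eta(v)\le0\qquad\text{and}\qquad g(v)\le4|\eta(v)| .
\end{equation}
Put $\pi=\eta(P_+)$. Then $\pi\le3ja\le4k$. The assumption $\eta(M)>\sigma\ge0$ gives $\pi>\sigma$ and $\sum_{v\in M\setminus P}|\eta(v)|<\pi$.

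Let $C$ consist of $j$ vertices of $M\setminus P$ with the smallest values of $|\eta|$, and let $\mu$ be the largest of these $j$ values. Since $|M\setminus P|\ge k/2-3j\ge k/4+j$, at least $k/4$ vertices of $M\setminus P$ have $|\eta|\ge\mu$. Therefore
\begin{equation}\label{eq:mu}
\mu\le4\pi/k\le16 .
\end{equation}

\subsubsection{Choosing $B$}
List $P_+$ in decreasing order of $a-u(v)$. We claim that the sum of $a-u(v)$ over the first $\min(j,|P_+|)$ vertices exceeds $\sigma+j\mu$. There are two cases.

\noindent\textbf{Case 1: $\mu=0$.} If $|P_+|\ge j$, then the sum is at least $j>\sigma$, by \eqref{eq:plus}. Otherwise it runs over all of $P_+$, and it is at least $\pi>\sigma$.

\noindent\textbf{Case 2: $\mu\ge1/2$.} Now $\pi\ge k/8$, by \eqref{eq:mu}. As $|P_+|<3j$, the sum is at least $\pi/3\ge k/24>17j\ge\sigma+j\mu$.

Let $B_1$ be the shortest initial segment of the list on which the sum exceeds $\sigma+j\mu$. Then $|B_1|\le j$, and the sum over $B_1$ is at most $\sigma+j\mu+a=O(\sqrt k)$. By \eqref{eq:plus}, we have $g(B_1)=O(\sqrt k)$. Complete $B_1$ to a set $B$ of size $j$ by adding vertices of $C$. Each of these has $a-u(v)\ge\eta(v)\ge-\mu$ and, by \eqref{eq:minus}, $g(v)\le64$. It follows that
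\[
ja-u(B)>(\sigma+j\mu)-j\mu=\sigma\qquad\text{and}\qquad g(B)=O(\sqrt k).
\]
Thus $u(B)<ja-\sigma=k'$ and $g(B)\le k/10$, contrary to \eqref{eq:forbid}. This proves Proposition~\ref{prop:cell}, and with it Proposition~\ref{prop:pinned} and Theorem~\ref{theo:main}. \eop

\section{Graphs of small chromatic number}\label{sec:small}

We finish with the proof of Theorem~\ref{theo:small}. Here $k$ is arbitrary again, and $G$ is a $k$-inseparable graph with $n$ vertices and $e$ edges.

\subsection{Proper colourings}
Let $V_1,\dots,V_{k+1}$ be the classes of a proper colouring. For $r\ne s$, the complement of $V_r\cup V_s$ is $(k-1)$-colourable, so it is not a cut. Hence $V_r\cup V_s$ is empty or induces a connected graph, and it spans at least $|V_r|+|V_s|-1$ edges. Summing over the $\binom{k+1}2$ pairs gives \eqref{eq:guess}.

\subsection{Fractional colourings}
Let $k=3$, and let $I$ be a stable set. A stable cut of $G-I$, together with $I$, would be a bipartite cut of $G$. So $G-I$ has no stable cut. By the theorem of Chen and Yu \cite{CY02}, a graph on $n'$ vertices with no stable cut has at least $2n'-3$ edges. For $G-I$, this says that
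\[
\sum_{v\in I}\bigl(\deg(v)-2\bigr)\le e-2n+3 .
\]
If the fractional chromatic number is at most $4$, there is a random stable set that contains each vertex with probability exactly $1/4$. Taking expectations gives $(2e-2n)/4\le e-2n+3$, that is, $e\ge3n-6$. \eop

\end{document}
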